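\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\Zt}{\mathsf Z}
\newcommand{\mt}{\mathsf t}
\newcommand{\md}{\mathsf d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\ol}{\overline}

\title{Hermitian TQFTs from quantum (super)groups via half-twist braids}
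\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geer, Lauda, Patureau-Mirand and Sussan proved that relative Hermitian-modular categories yield Hermitian TQFTs, and that unrolled quantum groups and quantum $\mathfrak{sl}(m|n)$ supply such categories. We give a shorter proof. A tensor product of irreducible modules carries an explicit form, built from the half-twist braid, which is Hermitian up to the ribbon twist. Since the twist is natural, taking adjoints is already an involution. This removes the functorial square root of the twist, the intermediate sesquilinear categories and all computations with root vectors.
\end{abstract}

\maketitle

\section{Introduction}

To describe a quantum system, a TQFT needs Hermitian forms on its state spaces for which reflected cobordisms act by adjoint operators. In the semisimple case, Turaev \cite{Tu} derived such forms from a Hermitian structure on the underlying modular category, and Kirillov \cite{Kir} and Wenzl \cite{We} constructed this structure for quantum groups. Geer, Lauda, Patureau-Mirand and Sussan extended both steps to the non-semisimple TQFTs of \cite{BCGP,D}, first for $\mathfrak{sl}_2$ \cite{GLPS1} and then in general \cite{GLPS2}. The purpose of this paper is to simplify their proof.

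\subsection{Forms on tensor products}
When $|q|=1$, taking adjoints reverses the coproduct, so the product of two invariant forms is not invariant. Inserting the $R$-matrix restores invariance but destroys Hermitian symmetry. The established remedy is to correct the $R$-matrix by a square root of the twist \cite{We,GLPS1}. In \cite{GLPS2} this leads to a proof in five stages:
\begin{enumerate}
\item an anti-automorphism of the Hopf superalgebra is defined, and its effect on the $R$-matrix is computed with root vectors;
\item a functorial square root of the twist is used to define a commutor;
\item a category with a possibly non-involutive dagger is built from this commutor;
\item Hermitian symmetry is proved for certain products of two modules;
\item involutivity is deduced by an induction that uses generic semisimplicity.
\end{enumerate}
The most recent treatment we know of \cite{HK} takes the same route.

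Our observation is that the symmetry does not need to be restored. We use forms satisfying
\[
b(x,y)=\ol{b(\theta y,x)},
\]
where $\theta$ is the twist. This condition passes to tensor products because the square of the half-twist braid is the full twist. It gives $f^{\dagger\dagger}=f$ because $\theta$ commutes with every morphism. The only fact needed about the $R$-matrix is its triangular shape. Section \ref{s:forms} replaces all five stages, and treats Lie algebras and superalgebras together.

\subsection{Hermitian non-semisimple TQFTs}
The main result of \cite{GLPS2}, announced in its abstract and stated in the first two theorems of its introduction, has two parts. We prove both.

\begin{itheorem}[Theorem \ref{t:tqft}]\label{i:1}
The TQFT of a relative Hermitian-modular category is Hermitian.
\end{itheorem}

\begin{itheorem}[Theorem \ref{t:examples}]\label{i:2}
The unrolled quantum groups of finite-dimensional simple complex Lie algebras and of $\mathfrak{sl}(m|n)$ give relative Hermitian-modular categories, hence Hermitian TQFTs. They also give relative Hermitian-spherical categories.
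\end{itheorem}

The simplification lies in the algebraic part, Theorem \ref{i:2}, where most of the original work is. For Theorem \ref{i:1} we keep the mirror argument of \cite{Tu,GLPS2} and claim no new idea. We write it out in full, including manifolds without a computable surgery presentation. As in \cite{GLPS2}, we take as known the non-Hermitian theory, namely the TQFT of \cite{D} and the relative modularity theorems of \cite{DGP,AGP}. No result of \cite{GLPS1,GLPS2} is used. The applications to Levin--Wen models in \cite{GLPS2} are not reproved here.

\subsection{Sources of the ideas}
The form obtained by inserting the uncorrected $R$-matrix is old; see for instance \cite{DJN}. It is written down in \cite[\S3.3]{GLPS2} and set aside as incompatible with duality. That difficulty disappears if the form on a dual module is suitably normalized. Half-twists of ribbons are related to the $R$-matrix in \cite{ST}. The highest weight argument in Lemma \ref{l:braid} is in the spirit of the uniqueness of the quasi-$R$-matrix \cite[Ch.~4]{Lu}, and super signs are removed by the usual bosonization, as in \cite{Ya}. The normalization of the trace follows \cite{GLPS1}. Our spherical category is a concrete model of the category $\cC^{\Zt}$ of \cite{GLPS2}, and the formula for its function $\mathsf b$ comes from \cite{GPT}.

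\subsection{Outline}
Section \ref{s:forms} constructs the Hermitian ribbon structure. Section \ref{s:relative} passes to relative modular and spherical categories. Section \ref{s:tqft} proves Theorem \ref{i:1} and uses only the definitions from the earlier sections. Section \ref{s:examples} checks our hypotheses for quantum (super)groups.

\section{Hermitian ribbon categories of weight modules}\label{s:forms}

In this section we put a dagger on tensor products of irreducible modules. No semisimplicity is assumed.

\subsection{Definitions}
Categories are $\C$-linear, and we suppress associativity constraints. The duality morphisms of a pivotal category are written
\[
\ev_V\colon V^*\otimes V\to\mathbb I,\quad \coev_V\colon\mathbb I\to V\otimes V^*,\quad
\ev'_V\colon V\otimes V^*\to\mathbb I,\quad \coev'_V\colon\mathbb I\to V^*\otimes V .
\]
In a ribbon category with braiding $c$, the twist $\theta_V$ is the right partial trace of $c_{V,V}$, and
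\begin{equation}\label{e:ribbon}
\ev'_V=\ev_V\,c_{V,V^*}(\theta_V\otimes\Id),\qquad \coev'_V=(\Id\otimes\theta_V)\,c_{V,V^*}\coev_V .
\end{equation}

\begin{definition}[\cite{Tu}]
A pivotal category is \emph{Hermitian} if it has antilinear maps $\dagger\colon\Hom(X,Y)\to\Hom(Y,X)$ such that
\[
(ff')^\dagger=f'^\dagger f^\dagger,\quad (f\otimes f')^\dagger=f^\dagger\otimes f'^\dagger,\quad f^{\dagger\dagger}=f,\quad
\ev_X^\dagger=\coev'_X,\quad \coev_X^\dagger=\ev'_X .
\]
For a \emph{Hermitian ribbon category} we also require $c_{X,Y}^\dagger=c_{X,Y}^{-1}$, which implies $\theta_X^\dagger=\theta_X^{-1}$.
\end{definition}

\subsection{Weight categories}
Fix an abelian group $\Lambda$ of weights and $\Z$-linearly independent elements $\alpha_1,\dots,\alpha_l\in\Lambda$. Write $\nu>0$ if $\nu$ is a non-empty sum of the $\alpha_i$. Fix also a symmetric bicharacter $\chi$ of $\Lambda$, a character $\kappa$ of $\Lambda$, and numbers $q_i\ne\pm1$. The $q_i$ and all values of $\chi$ and $\kappa$ are assumed to have modulus one.

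A \emph{module} is a finite-dimensional space $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$ with operators $E_i,F_i$ of weights $\alpha_i,-\alpha_i$ such that
\begin{equation}\label{e:EF}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad\text{where } K_i|_{V_\lambda}=\chi(\alpha_i,\lambda).
\end{equation}
Submodules are graded. Morphisms preserve weights and commute with the $E_i,F_i$. On a tensor product these operators act by
\begin{equation}\label{e:coprod}
E_i\otimes K_i+1\otimes E_i,\qquad F_i\otimes1+K_i^{-1}\otimes F_i .
\end{equation}

\begin{definition}
A \emph{weight category} is a full monoidal subcategory $\cD$ of modules, closed under subquotients, with a ribbon structure such that the following hold for $v\in V_\lambda$ and $w\in W_\mu$.
\begin{itemize}
\item[(W1)] $c_{V,W}(v\otimes w)\in\chi(\lambda,\mu)\,w\otimes v+\sum_{\nu>0}W_{\mu-\nu}\otimes V_{\lambda+\nu}$.
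\item[(W2)] $V^*$ is the dual space, $\ev_V$ and $\coev_V$ are the usual maps, and $\ev'_V(v\otimes\varphi)=\kappa(\lambda)\varphi(v)$.
\end{itemize}
\end{definition}

Standard highest weight theory uses only \eqref{e:EF}. An irreducible module $V$ has a highest weight $\lambda$, which determines it up to isomorphism. The space $V_\lambda$ is a line $\C v_0$, and $v_0$ generates $V$ under the $F_i$. If $V\in\cD$, then (W1) gives $c_{V,W}(v_0\otimes w)=\chi(\lambda,\mu)\,w\otimes v_0$. Evaluating the partial trace of $c_{V,V}$ on $v_0$, we find that $\theta_V$ is the scalar
\begin{equation}\label{e:twist}
\theta_V=\chi(\lambda,\lambda)\kappa(\lambda),\qquad\text{so that } |\theta_V|=1 .
\end{equation}

Pairings are antilinear in the first variable. A pairing $B$ between two modules is \emph{contravariant} if distinct weights are orthogonal and
\[
B(E_iv,w)=B(v,F_iw),\qquad B(F_iv,w)=B(v,E_iw).
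\]
In that case $B(K_iv,w)=B(v,K_i^{-1}w)$, and the left radical of $B$ is a submodule.

\begin{lemma}\label{l:letter}
Every irreducible $V\in\cD$ has a non-degenerate contravariant form $b_V$ with
\begin{equation}\label{e:letter}
b_V(v,w)=\theta_V\,\ol{b_V(w,v)} .
\end{equation}
\end{lemma}

\begin{proof}
We rescale the Shapovalov form. Let $V^\vee$ be the space of antilinear functionals on $V$. Give weight $\mu$ to those supported on $V_\mu$, and set $E_i\varphi=\varphi\circ F_i$ and $F_i\varphi=\varphi\circ E_i$. The right side of \eqref{e:EF} has real eigenvalues, so $V^\vee$ is a module. It is irreducible, since the annihilator of a submodule is a submodule of $V$, and it has the same highest weight as $V$.

An isomorphism $V\to V^\vee$ is a non-degenerate contravariant form $(\cdot,\cdot)$, which we scale so that $(v_0,v_0)=1$. The contravariant form $(v,w)-\ol{(w,v)}$ has $v_0$ in its left radical, so it vanishes. Now take $b_V=z(\cdot,\cdot)$, where $z^2=\theta_V$.
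\end{proof}

\subsection{The half-twist form}
A \emph{letter} is an irreducible module in $\cD$ together with a form as in Lemma \ref{l:letter}. A \emph{word} is a finite, possibly empty, sequence of letters, and we use the same symbol $X=V_1\otimes\dots\otimes V_n$ for its underlying module. Let $\cC$ be the category whose objects are words and whose morphisms are all module maps. Concatenation is its tensor product, and it inherits the braiding and twist of $\cD$.

Write $\tilde X=V_n\otimes\dots\otimes V_1$, and pair $X$ with $\tilde X$ by
\[
\langle v_1\otimes\dots\otimes v_n,\;w_n\otimes\dots\otimes w_1\rangle_X=\prod_j b_{V_j}(v_j,w_j).
\]
A braid on $n$ strands defines a morphism $\beta\colon X\to Y$, where $Y$ is a permutation of $X$. Replacing each generator $s_j$ of the braid group by $s_{n-j}$ gives a morphism $\tilde\beta\colon\tilde X\to\tilde Y$.

\begin{lemma}\label{l:braid}
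The pairing $\langle\cdot,\cdot\rangle_X$ is non-degenerate and contravariant. For every braid $\beta\colon X\to Y$,
\[
\langle\beta x,\tilde\beta y\rangle_Y=\langle x,y\rangle_X .
\]
\end{lemma}

\begin{proof}
Non-degeneracy is clear. The operator $E_i$ acts on $X$ by the sum of the terms $1\otimes\dots\otimes1\otimes E_i\otimes K_i\otimes\dots\otimes K_i$. Taking adjoints and reversing the factors gives the terms $K_i^{-1}\otimes\dots\otimes K_i^{-1}\otimes F_i\otimes1\otimes\dots\otimes1$, whose sum is the action of $F_i$ on $\tilde X$. The same argument applies to $F_i$.

For the identity it suffices to take $X=V\otimes W$, $\beta=c_{V,W}$ and $\tilde\beta=c_{W,V}$. Both sides are contravariant pairings. Let $v_0\in V_\lambda$ be a highest weight vector. The subspace $v_0\otimes W$ generates $V\otimes W$, because
\[
F_iv\otimes w=F_i(v\otimes w)-K_i^{-1}v\otimes F_iw .
\]
So we may assume $x=v_0\otimes w$ and $y=w'\otimes v'$, where $w,w',v'$ have weights $\mu,\mu',\lambda'$. Then $\beta x=\chi(\lambda,\mu)\,w\otimes v_0$. The correction terms of (W1) in $\tilde\beta y$ have their $V$-factor in weight below $\lambda'\le\lambda$, so this factor is orthogonal to $v_0$. Hence
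\[
\langle\beta x,\tilde\beta y\rangle_Y=\ol{\chi(\lambda,\mu)}\,\chi(\mu',\lambda')\,b_V(v_0,v')\,b_W(w,w').
\]
The product of the two forms vanishes unless $\lambda'=\lambda$ and $\mu'=\mu$, and in that case the scalar in front is $1$.
\end{proof}

Let $h_X\colon X\to\tilde X$ be the positive half-twist braid \cite{Ga}, in which any two strands cross exactly once. Put $\vartheta_X=\prod_j\theta_{V_j}\in\C$. In any ribbon category,
\begin{equation}\label{e:half}
h_Y\beta=\tilde\beta h_X,\qquad h_{X\otimes Y}=(h_Y\otimes h_X)\,c_{X,Y},\qquad \theta_X=\vartheta_X\,h_{\tilde X}h_X .
\end{equation}
The first two are identities of braids, and the third is the formula for the twist of a tensor product. The first one gives $\tilde h_X=h_{\tilde X}$. We define a non-degenerate contravariant form on $X$ by
\[
b_X(x,y)=\langle x,h_Xy\rangle_X .
\]

\begin{proposition}\label{p:form}
These forms have the following properties.
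\begin{enumerate}
\item $b_Y(\beta x,\beta y)=b_X(x,y)$ for every braid $\beta\colon X\to Y$.
\item If $c_{X,Y}(u)=\sum y'\otimes x'$, then $b_{X\otimes Y}(x\otimes y,u)=\sum b_X(x,x')\,b_Y(y,y')$.
\item $b_X(x,y)=\ol{b_X(\theta_Xy,x)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{l:braid} and the first identity in \eqref{e:half}. Part (2) is the second identity. For (3), use \eqref{e:letter}, the third identity, and Lemma \ref{l:braid} with $\beta=h_X$:
\[
\ol{\langle\theta_Xy,h_Xx\rangle_X}=\vartheta_X^{-1}\langle h_Xx,\theta_Xy\rangle_{\tilde X}
=\langle h_Xx,h_{\tilde X}h_Xy\rangle_{\tilde X}=\langle x,h_Xy\rangle_X .\qedhere
\]
\end{proof}

\subsection{The dagger}
For a morphism $f\colon X\to Y$ of $\cC$, define $f^\dagger$ by $b_Y(fx,y)=b_X(x,f^\dagger y)$.

\begin{theorem}\label{t:ribbon}
The category $\cC$ is a Hermitian ribbon category. The forgetful functor $\cC\to\cD$ is a fully faithful ribbon functor whose image contains every irreducible module.
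\end{theorem}

\begin{proof}
By contravariance, $f^\dagger$ is a module map. The operation $\dagger$ is antilinear and reverses composition. Proposition \ref{p:form}(1) gives $c^\dagger=c^{-1}$. Part (2) and the naturality of $c$ give $(f\otimes f')^\dagger=f^\dagger\otimes f'^\dagger$. Part (3) and the naturality of $\theta$ give
\begin{equation}\label{e:invol}
b_Y(y,f^{\dagger\dagger}x)=b_X(f^\dagger y,x)=\ol{b_X(\theta_Xx,f^\dagger y)}=\ol{b_Y(f\theta_Xx,y)}=b_Y(y,fx),
\end{equation}
so $f^{\dagger\dagger}=f$.

It remains to choose duals. Let $V$ be a letter, and make the irreducible module $V^*$ into a letter in any way. The space $\Hom(\mathbb I,V^*\otimes V)$ is a line, so $\ev_V^\dagger=z\,\coev'_V$ for some $z\ne0$. Applying $\dagger$ to a zigzag identity gives $\coev_V^\dagger=z^{-1}\ev'_V$. By \eqref{e:ribbon} and \eqref{e:twist},
\[
(\coev'_V)^\dagger=\theta_V^{-1}z^{-1}\,\ev'_V\,c_{V,V^*}^{-1}=z^{-1}\ev_V .
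\]
Thus $\ev_V=\ev_V^{\dagger\dagger}=\bar z z^{-1}\ev_V$, and $z$ is real. Multiplying the form on $V^*$ by $z$ therefore preserves \eqref{e:letter}, and it replaces $z$ by $1$. We take this letter as the dual of $V$.

The dual of a word is $V_n^*\otimes\dots\otimes V_1^*$, with the nested duality morphisms. These satisfy the required identities because $\dagger$ preserves tensor products and reverses composition. The last assertion follows from the construction and Lemma \ref{l:letter}.
\end{proof}

\begin{remark}
For a Lie algebra, let $(\cdot|\cdot)$ denote the forms of \cite{GLPS2}. The forms $(x|\sqrt\theta\,y)$ obey the tensor product rule of Proposition \ref{p:form}(2). So the square root only changes the forms by a natural automorphism, which has no effect on adjoints.
\end{remark}

\section{Relative Hermitian-modular and spherical categories}\label{s:relative}

We now show that the dagger is compatible with the additional data used to build TQFTs.

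\subsection{Modified traces}
Let $\cG$ be an abelian group. Let $\cX=-\cX$ be a subset that is \emph{small}, meaning that finitely many translates of it never cover $\cG$. Degrees outside $\cX$ are called \emph{generic}. A $\cG$-graded pivotal category is \emph{generically semisimple} if its components of generic degree are semisimple.

An \emph{m-trace} \cite{GKP} is a family of linear forms $\mt_P$ on the endomorphisms of the projective objects $P$ that is cyclic and invariant under left and right partial traces. In a ribbon category, either partial trace property implies the other. We put $\md(P)=\mt_P(\Id_P)$. In a Hermitian category, $\mt$ is \emph{real} if $\mt(f^\dagger)=\ol{\mt(f)}$.

\begin{lemma}\label{l:trace}
In a generically semisimple pivotal category, let $V$ be a generic simple object with $\ev'_V$ an epimorphism.
\begin{enumerate}
\item An object $P$ is projective if and only if $e_P=\ev'_V\otimes\Id_P$ has a section.
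\item A non-zero m-trace has $\md(V)\neq0$. If the category is Hermitian and $\md(V)=1$, then the m-trace is real.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring with an object preserves epimorphisms, so $e_P$ splits when $P$ is projective. Conversely, $V$ is projective because its degree is semisimple. Hence so is every retract of $V\otimes V^*\otimes P$.

If $s$ is a section of $e_P$, then $\mt_P(f)=\mt_{V\otimes V^*\otimes P}(sfe_P)=a\,\md(V)$, where $a\,\Id_V$ is the partial trace of $sfe_P$. So an m-trace is determined linearly by $\md(V)$. Since $\dagger$ commutes with partial traces, $f\mapsto\ol{\mt(f^\dagger)}$ is also an m-trace. It equals $\mt$ when $\md(V)=1$.
\end{proof}

\subsection{Relative Hermitian-modular categories}
A \emph{relative modular category} \cite{D} is a generically semisimple ribbon category with a non-zero m-trace and a monoidal functor $\sigma$ from an abelian group $\Zt$ to the degree zero component, subject to three conditions.
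\begin{itemize}
\item The $\sigma(k)$ have trivial twist and act freely on isomorphism classes of simple objects. Their double braiding with an object of degree $g$ is a scalar that is bimultiplicative in $g$ and $k$.
\item In each generic degree $g$, the simple objects have epic evaluations and form finitely many $\Zt$-orbits. Given representatives $V_i$, $i\in I_g$, the \emph{Kirby color} is $\Omega_g=\sum_i\md(V_i)V_i$.
\item There is $\zeta\ne0$ such that, for generic $g,g'$ and $i,j\in I_g$, an $\Omega_{g'}$-colored meridian acts on $V_i\otimes V_j^*$ by $\delta_{ij}\,\zeta\,\md(V_i)^{-1}\coev_{V_i}\ev'_{V_i}$.
\end{itemize}
It is \emph{relative Hermitian-modular} if it is a Hermitian ribbon category and $\mt$ is real.

For the rest of this section, $\cD$ is a weight category that is relative modular. We assume that the degree of a module is read off from its weights by a homomorphism $\Lambda\to\cG$ that kills the $\alpha_i$, and that each $\sigma(k)$ is one-dimensional. Every word is then homogeneous.

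\begin{theorem}\label{t:modular}
After a rescaling of $\mt$, the category $\cC$ is relative Hermitian-modular.
\end{theorem}

\begin{proof}
By Theorem \ref{t:ribbon}, $\cC$ is equivalent to a full ribbon subcategory of $\cD$ containing all irreducible modules, and in particular the $V_i$ and the $\sigma(k)$. By Lemma \ref{l:trace}(1), a word is projective in $\cC$ exactly when it is projective in $\cD$. So the m-trace and the three conditions restrict to $\cC$. Rescaling $\mt$ only rescales $\zeta$, and Lemma \ref{l:trace}(2) makes $\mt$ real.
\end{proof}

If an additive category is preferred, one may adjoin formal direct sums and extend $\dagger$ to matrices by transposition.

\subsection{Relative Hermitian-spherical categories}
A generically semisimple pivotal category with finitely many isomorphism classes of simple objects in each generic degree is \emph{relative spherical} \cite{GPT} if it has two further pieces of data. The first is an m-trace with $\md\neq0$ on generic simple objects. The second is a nowhere zero function $\mathsf b$ on the classes of these objects such that $\mathsf b(V^*)=\mathsf b(V)$ and
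\begin{equation}\label{e:b}
\mathsf b(V)=\sum_{V_1,V_2}\mathsf b(V_1)\,\mathsf b(V_2)\dim\Hom(V,V_1\otimes V_2).
\end{equation}
Here $g_1,g_2,g_1+g_2$ are generic, $V$ has degree $g_1+g_2$, and $V_j$ runs over the simple classes of degree $g_j$. The category is \emph{relative Hermitian-spherical} if it is also Hermitian and $\mt$ is real.

Suppose that a finite index subgroup $\Zt_0\subset\Zt$ is identified with a subgroup of $\Lambda$ so that, for $k\in\Zt_0$,
\begin{equation}\label{e:Z0}
\sigma(k)\text{ has weight }k,\qquad \kappa(k)=1,\qquad \chi(k,\cdot)\text{ factors through }\cG .
\end{equation}
We write $\chi(k,g)$ for $g\in\cG$. Note that $\chi(k,\alpha_i)=\chi(k,k')=1$ for $k'\in\Zt_0$. Hence $\sigma(k)\otimes X$ is just $X$ with its weights raised by $k$.

Let $\Hom^k(X,Y)=\Hom_\cD(\sigma(k)\otimes X,Y)$. This is the space of linear maps $X\to Y$ that commute with the $E_i,F_i$ and raise weights by $k$. Such maps also commute with the $K_i$. So there is a graded monoidal category $\cS$ whose objects are words and whose morphisms are
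\[
\Hom_\cS(X,Y)=\bigoplus_{k\in\Zt_0}\Hom^k(X,Y),
\]
with the ordinary composition and tensor product of linear maps. It is pivotal with the duality morphisms of $\cC$. Indeed, by (W2) and $\kappa(k)=1$, both duals of a morphism are its transpose.

\begin{theorem}\label{t:spherical}
The category $\cS$ is relative Hermitian-spherical.
\end{theorem}

\begin{proof}
\emph{The dagger.} Let $f\in\Hom^k(X,Y)$ and $f'\in\Hom^{k'}(X',Y')$, where $X,Y$ have degree $g$ and $X',Y'$ have degree $g'$. By (W1), $\sigma(k)$ braids on either side with a module of degree $g$ by $\chi(k,g)$ times the flip. Naturality of $c$ and $\theta$ in $\cD$ therefore gives
\begin{equation}\label{e:shift}
c_{Y,Y'}(f\otimes f')=\chi(k,g')\chi(k',g)\,(f'\otimes f)\,c_{X,X'},\qquad \theta_Yf=\chi(k,g)^2f\theta_X .
\end{equation}
Let $f^\sharp\in\Hom^{-k}(Y,X)$ be defined by $b_Y(fx,y)=b_X(x,f^\sharp y)$. Apply the first identity to $f^\sharp,f'^\sharp$ in Proposition \ref{p:form}(2), and use the second in the last step of \eqref{e:invol}. We get
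\[
(f\otimes f')^\sharp=\chi(k,g')\chi(k',g)\,f^\sharp\otimes f'^\sharp,\qquad f^{\sharp\sharp}=\chi(k,g)^{-2}f .
\]
Both scalars cancel if we set $f^\dagger=\chi(k,g)^{-1}f^\sharp$. This operation is thus monoidal and involutive, and it reverses composition. It agrees with the dagger of $\cC$ when $k=0$, so $\cS$ is Hermitian.

\emph{Simple objects.} For letters $V,W$, at most one space $\Hom^k(V,W)$ is non-zero, since the highest weights determine $k$. That space is spanned by an isomorphism. A word of generic degree is a direct sum of letters. So each generic component of $\cS$ is semisimple, and its simple classes are the finitely many $\Zt_0$-orbits of irreducible modules.

\emph{The trace.} The $k=0$ component of a section of $e_P$ is again a section, so $\cS$ and $\cC$ have the same projective objects. Define $\mt(f)$ to be the m-trace of the $k=0$ component of $f$. This is real, and it is invariant under partial traces because they preserve $k$. For cyclicity, regard $f\in\Hom^k(P,Q)$ and $f'\in\Hom^{-k}(Q,P)$ as module maps $\sigma(k)\otimes P\to Q$ and $Q\to\sigma(k)\otimes P$. Since $\sigma(k)$ has quantum dimension $\kappa(k)=1$,
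\[
\mt_Q(ff')=\mt_{\sigma(k)\otimes P}(\Id\otimes f'f)=\mt_P(f'f).
\]
Lemma \ref{l:trace}(2) shows that $\md\ne0$ on generic simple objects.

\emph{The function $\mathsf b$.} For generic $g$, let $n_g=n_{-g}$ be the sum of $(\dim V)^2$ over the simple classes of degree $g$. In the setting of \eqref{e:b}, decomposing $V_1^*\otimes V$ gives
\[
\sum_{V_1,V_2}\dim V_1\,\dim V_2\,\dim\Hom_\cS(V,V_1\otimes V_2)=n_{g_1}\dim V .
\]
Decomposing $V\otimes V_2^*$ instead gives $n_{g_2}\dim V$, so $n_{g_1}=n_{g_2}$. Applied to the pair $(g_1+g_2,-g_1)$, this also gives $n_{g_1+g_2}=n_{g_1}$. Hence $\mathsf b(V)=\dim V/n_{\deg V}$ satisfies \eqref{e:b}.
\end{proof}

\section{Hermitian surgery TQFTs}\label{s:tqft}

In this section $\cC$ is an arbitrary relative Hermitian-modular category. We recall its TQFT from \cite{CGP,D}; a summary is given in \cite[\S\S1.2--1.3]{DGP}.

\subsection{Decorated cobordisms}
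An object of $\Cob$ is a closed oriented surface with colored framed points, one base point on each component, a compatible $\cG$-valued cohomology class, and a Lagrangian in its first homology. A morphism is a diffeomorphism class of tuples $(M,T,\omega,n)$, abbreviated to $M$. Here $M$ is an oriented cobordism, $T\subset M$ is a $\cC$-colored ribbon graph, and $n\in\Z$. The class $\omega\in H^1(M\setminus T;\cG)$ is taken relative to the base points. It extends the classes on the boundary and sends the meridian of each edge to the degree of its color. Every component of a surface or cobordism must contain a projective color or a curve of generic degree.

Composition is by gluing, with integer $n+n'-\mu(\mathcal L_-,\mathcal L,\mathcal L_+)$. In this Maslov index, $\mathcal L$ is the Lagrangian of the middle surface, and $\mathcal L_\pm$ are transported to it from the two outer surfaces.

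Let $T^\dagger$ be obtained from $T$ by reversing the orientation of its surface and the directions of its edges, exchanging the two bases of each coupon, and applying $\dagger$ to the coupon colors. Put
\[
M^\dagger=(\ol M,T^\dagger,\omega,-n),
\]
with source and target exchanged. Reversing both $M$ and an edge preserves the oriented meridian, so this is again a morphism. The operation is an involution that preserves identities and disjoint unions. It also satisfies $(M'\circ M)^\dagger=M^\dagger\circ M'^\dagger$, because exchanging $\mathcal L_-$ and $\mathcal L_+$ changes the sign of $\mu$.

\subsection{The invariant of closed manifolds}
Let $\mathsf G$ be the Reshetikhin--Turaev functor. For a closed graph in $S^3$ with a projective edge, let $\mathsf G'$ be the m-trace of the endomorphism obtained by cutting that edge.

Take a $\pm1$-framed strand of generic degree $g$, encircled by a $\pm1$-framed meridian with color $\Omega_g$ and linking number $\mp1$. Its value is a non-zero scalar $\Delta_\pm$, independent of $g$ and of the color of the strand. Choose $D$ with $D^2=\Delta_+\Delta_-$, and put $\delta=D/\Delta_-$.

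By \cite[Ch.~3]{D}, there is an invariant $\mathsf N$ of closed decorated manifolds that is multiplicative under disjoint union and obeys the following rules.
\begin{itemize}
\item[(N1)] Replacing a segment of a projective edge, inside a ball, by a graph that $\mathsf G$ sends to the identity does not change $\mathsf N$.
\item[(N2)] Let $\gamma$ be a curve of generic degree $g$, and take a thin annulus with core $\gamma$. Add its two boundary circles to $T$, both colored by $\Omega_g$. Orient one like $\gamma$ and give it framing $-1$ relative to the annulus; give the other the opposite orientation and framing $+1$. This multiplies $\mathsf N$ by $\Delta_+\Delta_-$.
\item[(N3)] Let $M$ be obtained by surgery on a link $L\subset S^3$ with $\ell$ components and signature $s$. Suppose that $L$ is \emph{computable}: its meridians have generic degrees and, with $L$ colored by the corresponding Kirby colors, $L\cup T$ has a projective edge. Then
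\[
\mathsf N(M)=D^{-1-\ell}\,\delta^{\,n-s}\,\mathsf G'(L\cup T).
\]
\end{itemize}
These rules determine $\mathsf N$. Rule (N2), generic stabilization, creates a projective edge if there is none. An instance of (N1), projective stabilization, then provides a computable presentation.

\begin{lemma}\label{l:mirror}
For every closed decorated manifold, $\mathsf N(M^\dagger)=\ol{\mathsf N(M)}$.
\end{lemma}

\begin{proof}
For a graph $T\subset\R^2\times[0,1]$, identify $T^\dagger$ with its reflection in the middle plane. Then $\mathsf G(T^\dagger)=\mathsf G(T)^\dagger$. Indeed, both sides preserve tensor products and reverse composition, and on crossings, twists, cups, caps and coupons the equality is the definition of a Hermitian ribbon category. Since $\mt$ is real, the Kirby colors have real coefficients and $\mathsf G'(T^\dagger)=\ol{\mathsf G'(T)}$. Reflection exchanges the graphs defining $\Delta_+$ and $\Delta_-$. Therefore $\Delta_-=\ol{\Delta_+}$, the number $D$ is real, and $\bar\delta=\delta^{-1}$.

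We check that $M\mapsto\ol{\mathsf N(M^\dagger)}$ obeys the three rules. The reflection of a move (N1) is another such move, since $\Id^\dagger=\Id$. Reflection exchanges the two circles in (N2), and $\Delta_+\Delta_-$ is real. In (N3), the reflection of $L$ is a computable presentation of $M^\dagger$ with the same colors. It replaces $n-s$ by $s-n$ and conjugates $\mathsf G'$, so it conjugates the whole formula. Hence this multiplicative invariant equals $\mathsf N$.
\end{proof}

\subsection{The state spaces}
Following \cite{BHMV}, let $\mathsf V(\Sigma)$ be the vector space with basis $\Cob(\emptyset,\Sigma)$, modulo the vectors $x$ such that $\mathsf N(M'\circ x)=0$ for all $M'\in\Cob(\Sigma,\emptyset)$. Fix a generic simple object $V$. Let $S_k$ be the sphere with three points colored by $(V,+)$, $(\sigma(k),+)$ and $(V,-)$. The TQFT is
\[
\mathbb V(\Sigma)=\bigoplus_{k\in\Zt}\mathsf V(\Sigma\sqcup S_k),
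\]
where a cobordism $M$ acts on the $k$-th summand by composition with $M\sqcup\Id_{S_k}$.

\begin{theorem}\label{t:tqft}
Each $\mathbb V(\Sigma)$ has a non-degenerate Hermitian form such that
\[
\langle x,\mathbb V(M)y\rangle=\langle\mathbb V(M^\dagger)x,y\rangle
\]
for every $M\colon\Sigma_-\to\Sigma_+$, $x\in\mathbb V(\Sigma_+)$ and $y\in\mathbb V(\Sigma_-)$.
\end{theorem}

\begin{proof}
For $A,B\in\Cob(\emptyset,\Sigma)$, put $\langle A,B\rangle=\mathsf N(A^\dagger\circ B)$, and extend sesquilinearly. This form is Hermitian by Lemma \ref{l:mirror}, since $(A^\dagger\circ B)^\dagger=B^\dagger\circ A$. Every element of $\Cob(\Sigma,\emptyset)$ is of the form $A^\dagger$. So the radical is exactly the subspace that we divide by, and the form descends to a non-degenerate form on $\mathsf V(\Sigma)$. Moreover,
\[
\langle A,M\circ B\rangle=\mathsf N(A^\dagger\circ M\circ B)=\langle M^\dagger\circ A,B\rangle .
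\]
Apply this to $\Sigma\sqcup S_k$ and $M\sqcup\Id_{S_k}$, and take the orthogonal sum over $k$.
\end{proof}

\begin{remark}
The same proof works over any field with involution, provided that $\bar D=D$. The proof in \cite{GLPS2} also uses this equality, which is automatic over $\C$.
\end{remark}

\section{Quantum (super)group examples}\label{s:examples}

It remains to check that the modules over unrolled quantum (super)groups satisfy our hypotheses. Let $r\ge3$ be odd, and put $q^x=e^{2\pi ix/r}$. Let $\mathfrak g$ be one of the following:
\begin{itemize}
\item a finite-dimensional simple complex Lie algebra, with $3\nmid r$ in type $G_2$;
\item $\mathfrak{sl}(m|n)$, with $m\neq n$ and $r\ge m+n-1$.
\end{itemize}
Write $L_R\subset\mathfrak h^*_\R$ for the root lattice and $(\cdot,\cdot)$ for the invariant form. Put $q_i=q^{d_i}$, where the $d_i$ symmetrize the Cartan matrix, and
\[
\Zt_0=\{k\in L_R:(k,L_R)\subset r\Z\}.
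\]

We use the following results, from \cite[Theorem 1.3]{DGP} for Lie algebras and \cite[Theorem 1]{AGP} for $\mathfrak{sl}(m|n)$. The finite-dimensional weight modules over the unrolled quantum (super)group, with even morphisms, form a relative modular category graded by $\mathfrak h^*/L_R$. The group $\Zt$ is $\Zt_0$ for a Lie algebra and $\Z/2\times\Zt_0$ for $\mathfrak{sl}(m|n)$. It is realized by the one-dimensional modules of the given weight and parity. The braiding is the (super) flip composed with the $R$-matrix. The latter is the product of $q^{(\lambda,\mu)}$ with the identity plus terms that raise the weight of the first factor and lower that of the second.

The critical degrees come from atypical weights, which lie in a countable union of proper analytic subsets of $\mathfrak h^*$. They therefore meet the torus $\cG=\mathfrak h_\R^*/L_R$ in a set $\cX$ of measure zero, which is small. So the subcategory $\cD$ of modules with real weights is relative modular with grading group $\cG$.

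\subsection{Simple Lie algebras}
Take $\Lambda=\mathfrak h^*_\R$ and $\chi(\lambda,\mu)=q^{(\lambda,\mu)}$. The standard generators satisfy \eqref{e:EF} and \eqref{e:coprod}, and (W1) is the shape of the $R$-matrix just described. The pivot is $K_{2\rho}^{1-r}$, so (W2) holds with $\kappa(\lambda)=q^{(1-r)(2\rho,\lambda)}$.

\subsection{The superalgebra $\mathfrak{sl}(m|n)$}
We absorb parity into the weight. Take $\Lambda=\mathfrak h_\R^*\times\Z/2$, give $\alpha_i$ its parity $|i|$, and regard $\Zt_0$ as a group of even weights. The pivot is $K_\xi$ with $\xi=2\rho-2r\rho_{\bar0}\in L_R$. Put
\[
\chi\big((\lambda,s),(\mu,t)\big)=(-1)^{st}q^{(\lambda,\mu)},\qquad \kappa(\lambda,s)=(-1)^sq^{(\xi,\lambda)} .
\]
These signs are those of the super flip, so (W1) and (W2) hold.

Let $\mathsf E_i,\mathsf F_i,\mathsf K_i$ be the generators of \cite{AGP}, and let $p$ be the parity operator. In terms of the ordinary tensor product of operators, $\mathsf E_i$ and $\mathsf F_i$ act on $V\otimes W$ by
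\[
\mathsf E_i\otimes1+p^{|i|}\mathsf K_i^{-1}\otimes\mathsf E_i,\qquad \mathsf F_i\otimes\mathsf K_i+p^{|i|}\otimes\mathsf F_i .
\]
Hence $K_i=p^{|i|}\mathsf K_i$, $E_i=K_i\mathsf E_i$ and $F_i=\mathsf F_i\mathsf K_i^{-1}$ satisfy \eqref{e:coprod}. They also satisfy \eqref{e:EF}, since
\[
E_iF_j-F_jE_i=q^{(\alpha_j,\alpha_i-\alpha_j)}\,p^{|i|}\,\mathsf K_i\mathsf K_j^{-1}\big(\mathsf E_i\mathsf F_j-(-1)^{|i||j|}\mathsf F_j\mathsf E_i\big)
=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\]
This change of generators affects neither submodules nor morphisms.

\subsection{Conclusion}

\begin{theorem}\label{t:examples}
For $\mathfrak g$ and $r$ as above, the tensor products of irreducible modules with real weights form a relative Hermitian-modular category $\cC$, and its TQFT is Hermitian. Allowing morphisms that shift weights by $\Zt_0$ gives a relative Hermitian-spherical category $\cS$.
\end{theorem}

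\begin{proof}
We have seen that $\cD$ is a weight category satisfying the assumptions of Theorem \ref{t:modular}. That theorem and Theorem \ref{t:tqft} give the first statement. For $k\in\Zt_0$, the character $\mu\mapsto q^{(k,\mu)}$ is trivial on $L_R$, which contains $(1-r)2\rho$ and $\xi$. So \eqref{e:Z0} holds, and Theorem \ref{t:spherical} gives the second statement.
\end{proof}

The categories $\cC$ and $\cS$ have the same underlying modules and morphisms as $\cD^{Herm}$ and $(\cD^{Herm})^{\Zt_0}$ in \cite{GLPS2}. The theorem remains true if $\cX$ is replaced by any larger small symmetric set. In particular, one may add the elements of order $2$ and $3$, as is done there for the Levin--Wen models.

\end{document}
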